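\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sB}{\mathscr B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fC}{\mathfrak C}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Tree}{\mathrm{Tree}}
\newcommand{\Stop}{\mathrm{Stop}}
\newcommand{\Top}{\mathrm{Top}}

\begin{document}
\title[An optimal local $Tb$ theorem]{An optimal local $Tb$ theorem for upper doubling measures, with an application to caloric measure}
\author{Claude}
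\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local $Tb$ theorem for upper doubling measures on geometrically doubling metric spaces, with two unrelated systems of complex testing measures. The accretivity, small-set, and $L^0$ assumptions in the theorem of Merlo, Mourgoglou, and Puliatti are replaced by one weaker condition, in which nothing is required to be small. The theorem is optimal in three respects:
\begin{itemize}
\item It identifies exactly which joint distributions of a testing function and of its good set give a boundedness criterion.
\item For measures of polynomial growth, it identifies exactly which families of doubling balls with small boundary suffice for testing.
\item Neither of the two maximal truncations can be replaced by fixed truncations, even for Lebesgue measure.
\end{itemize}
The proof is a direct reduction to the $T1$ theorem. As an application, we remove the smallness assumption from the $A_\infty$-type criterion for caloric measure.
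\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Local $Tb$ theorems deduce the $L^2$-boundedness of a singular integral operator from its behaviour on one non-degenerate testing function per ball. For testing conditions on maximal truncations, the most general result we know is due to A. Merlo, M. Mourgoglou, and C. Puliatti \cite[Theorem 1.3]{MMP26}. It applies to measures of polynomial growth and allows complex testing measures. Small sets must carry at most $1/200$ of their mass, and the maximal truncations must be bounded outside a sufficiently small set. An extension to upper doubling measures is proposed in \cite[Remark 1.7]{MMP26}.

Our main result, Theorem \ref{thm:main}, gives this extension and removes both smallness assumptions. We then show that the hypotheses which remain cannot be weakened, see Section \ref{sec:optimal}.

\medskip
Let $(X,d)$ be \emph{geometrically doubling}: every ball is covered by $D$ balls of half its radius. Balls are open, and a ball $B$ comes with a center $z_B$ and a radius $r(B)$. Let $\mu$ be an \emph{upper doubling} Radon measure: there is a Borel function $\lambda(x,r)>0$, non-decreasing in $r$, such that
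\[
\mu(B(x,r))\le\lambda(x,r),\qquad \lambda(x,2r)\le C_\lambda\,\lambda(y,r)\quad\text{if }d(x,y)\le r.
\]
The usual definition takes $y=x$, and the present form is no loss of generality by \cite[Proposition 1.3]{HYY12}. Doubling measures are included, and so are measures of polynomial growth, for which $\lambda(x,r)=\fC_0r^n$ with $n>0$.

A \emph{Calder\'on-Zygmund kernel} satisfies, for some $C_K>0$ and $\gamma\in(0,1]$,
\begin{gather*}
|K(x,y)|\le\frac{C_K}{\lambda(x,d(x,y))},\\
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{C_K\,d(x,x')^\gamma}{d(x,y)^\gamma\lambda(x,d(x,y))}
\end{gather*}
whenever $x\ne y$ and $d(x,y)\ge2d(x,x')$. For a complex measure $\nu$, we set
\[
T_\varepsilon\nu(x)\coloneqq\int_{d(x,y)>\varepsilon}K(x,y)\,d\nu(y),\qquad T_\sharp\nu\coloneqq\sup_{\varepsilon>0}|T_\varepsilon\nu|.
\]
We identify a function $f$ with the measure $f\mu$, and write $\|T_\mu\|\coloneqq\sup_\varepsilon\|T_\varepsilon\|_{L^2(\mu)\to L^2(\mu)}$. The operator $T^*$ has kernel $K(y,x)$.

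\begin{definition}[Testing measure]\label{def:test}
Let $0<c<1\le\fC$. A complex measure $\nu$ on $X$ is a \emph{$(c,\fC)$-testing measure} for $T$ on a ball $B$ if $\|\nu\|\le\mu(B)$ and, for every Borel set $F\subset B$,
\begin{equation}\label{eq:test}
|\nu(F)|\le c\,\mu(B)\quad\Longrightarrow\quad\mu\bigl(\{x\in B\setminus F:T_\sharp\nu(x)\le\fC\}\bigr)\ge c\,\mu(B).
\end{equation}
\end{definition}

In words, a set on which $\nu$ nearly cancels must miss a fixed amount of the \emph{good set} $\{T_\sharp\nu\le\fC\}$. The good set may be a small part of $B$, and it may carry a small part of $|\nu|$.

To describe the testing balls, we set
\[
\Theta(x,t)\coloneqq\frac{\mu(B(x,t))}{\lambda(x,t)}\le1,\qquad\Delta(x;s,t)\coloneqq\sum_{k\in\mathbb Z:\ s<2^k\le t}\Theta(x,2^k).
\]

\begin{definition}[Dense families of balls]\label{def:dense}
Fix $\delta\in(0,1]$, $\Lambda\ge100$, $\eta\in(0,1)$, and $\beta>1$. A ball $B=B(z,r)$ has \emph{small boundary} if
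\[
\mu\bigl(\{x\in5B:|d(x,z)-r|\le sr\}\bigr)\le40s\,\mu(5B)\qquad\text{for all }s>0.
\]
It is \emph{regular} if, in addition, $z\in\supp\mu$, $r\le\diam\supp\mu$, and $\mu(\Lambda B)\le\beta\mu(\delta B)$. A regular ball is \emph{diffuse} if
\[
\int_B\Theta(y,\eta r)\,d\mu(y)\le\beta\,\Theta(z,r)\,\mu(B).
\]
Let $\sB$ be a family of regular balls, and let $A\ge1$. For a ball $R$, let $E_R$ be the set of $x\in R$ such that either $\Delta(x;0,r(R))\le A$, or $x$ lies in some $Q\in\sB$ with $r(Q)\le r(R)$ and $\Delta(x;r(Q),r(R))\le A$. We say that $\sB$ is \emph{$A$-dense} if $\mu(E_R)\ge\mu(R)/A$ for every diffuse ball $R$.
\end{definition}

The basic example is the family of all diffuse balls, which is $1$-dense.

\begin{theorem}\label{thm:main}
There is $\beta_0=\beta_0(D,C_\lambda,\delta,\Lambda)$ such that the following holds for $\beta\ge\beta_0$. Let $\sB$ be $A$-dense, and suppose that each of $T$ and $T^*$ has a $(c,\fC)$-testing measure on every $B\in\sB$. Then
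\[
\|T_\mu\|\le C\,c^{-7}\,\fC,
\]
where $C$ depends only on $D,C_\lambda,C_K,\gamma,\delta,\Lambda,\eta,\beta$, and $A$. Conversely, if $\|T_\mu\|<\infty$, then $\mu|_B$ is a $(\frac14,C(1+\|T_\mu\|))$-testing measure for $T$ and $T^*$ on every ball $B$.
\end{theorem}

We do not claim that the exponent $7$ is sharp. In the language of \cite{MMP26}, the theorem has the following consequence.

\begin{corollary}\label{cor:thresholds}
Let $\sB$ be as in Theorem \ref{thm:main}, let $\kappa<1$, and let $0\le\zeta<\varepsilon_0<1$. Suppose that for every $B\in\sB$ there is a complex measure $\nu_B$ with $\nu_B(B)=\mu(B)$ and $\|\nu_B\|\le\fC_1\mu(B)$ such that
\begin{gather*}
|\nu_B|(E)\le\kappa\,\mu(B)\quad\text{if }E\subset B\text{ and }\mu(E)\le\varepsilon_0\,\mu(B),\\
\mu\bigl(\{x\in B:T_\sharp\nu_B(x)>\fC_2\}\bigr)\le\zeta\,\mu(B),
\end{gather*}
and a measure $\nu_B^*$ with the same properties for $T^*$. Then $\|T_\mu\|<\infty$.
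\end{corollary}

Theorem 1.3 of \cite{MMP26} follows from the case $\lambda=\fC_0r^n$, $\kappa=1/200$, $\zeta=\varepsilon_0/2$, see Section \ref{sec:key}.

\subsection{Optimality of the hypotheses}\label{sec:optimal}
We begin with condition \eqref{eq:test}. A \emph{pattern} consists of a complex function $b\in L^1(0,1)$ and a Borel set $G\subset(0,1)$. We say that $T$ \emph{passes the test} $(b,G)$ if, for every $\epsilon>0$, there is $C_\epsilon$ with the following property: every $B\in\sB$ admits a measure preserving map $\pi\colon(B,\mu/\mu(B))\to(0,1)$ such that
\[
\mu\bigl(\{x\in\pi^{-1}(G):T_\sharp(\chi_B\,b\circ\pi)(x)>C_\epsilon\}\bigr)\le\epsilon\,\mu(B).
\]

\begin{theorem}\label{thm:pattern}
Let $(b,G)$ be a pattern.
\begin{enumerate}
\item If $\int_Fb\ne0$ for every Borel set $F\supset G$, then, in the setting of Theorem \ref{thm:main}, $\|T_\mu\|<\infty$ whenever $T$ and $T^*$ pass the test $(b,G)$.
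\item Otherwise, the unbounded operator on $L^2(\R)$ with symmetric kernel $(1+|x-y|)^{-1}$ passes the test $(b,G)$ on all intervals.
\end{enumerate}
\end{theorem}

For $b\ge0$, the condition in (1) is just $\int_Gb>0$. The patterns $b=s^{-1}\chi_{(0,s)}$, $G=(s,1)$, with $s<\zeta$, fall under (2). Hence Corollary \ref{cor:thresholds} fails for $\kappa=1$ and any $\zeta>0$. It also fails for any $\zeta>\varepsilon_0$, with $\varepsilon_0<s<\zeta$ and $\kappa=\varepsilon_0/s<1$.

Next, for measures of polynomial growth, density of $\sB$ is necessary.

\begin{theorem}\label{thm:balls}
Let $\lambda=\fC_0r^n$ and $\beta\ge\beta_0$, and let $\sB$ be a family of regular balls which is not $A$-dense. Then there is a Calder\'on-Zygmund kernel with $\gamma=1$ and $C_K\le C$ such that $\mu|_B$ is a $(\frac14,C)$-testing measure for $T$ and $T^*$ on every $B\in\sB$, while $\|T_\mu\|\ge A/C-C$. Here $C$ is independent of $A$ and $\sB$.
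\end{theorem}

Finally, the supremum over $\varepsilon$ cannot be moved outside the level set in Corollary \ref{cor:thresholds}, even for only one of the two operators.

\begin{theorem}\label{thm:counter}
Let $n\in\mathbb N$, $1<p,q<\infty$, and $1/p+1/q>1$. There is a Calder\'on-Zygmund kernel for Lebesgue measure on $\R^n$ such that $T$ is unbounded on $L^2$, although every ball $B$ supports functions $b_B,b_B^*$ with integral $|B|$ and, uniformly in $B$,
\[
\int|b_B|^p+|b_B^*|^q\lesssim|B|,\qquad\|T_\sharp b_B\|_{L^\infty(\R^n)}\lesssim1,\qquad\sup_{\varepsilon>0}\int_{\R^n}|T^*_\varepsilon b_B^*|^q\lesssim|B|.
\]
\end{theorem}

Since $q$ may be arbitrarily close to $p'$, this also shows that, in the range $1/p+1/q>1$, the testing exponent $p'$ in the buffered theorem of \cite{HN20} cannot be lowered.

\subsection{History and motivation}
Local $Tb$ theorems originate with M. Christ \cite{Ch90}. For bounded testing functions, non-doubling measures were treated by F. Nazarov, S. Treil, and A. Volberg \cite{NTrV02}, and upper doubling measures on $\R^n$ by T. Hyt\"onen and H. Martikainen \cite{HM12b}. M. Lacey and Martikainen \cite{LM16} allowed $L^2$ testing functions for non-doubling measures.

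Hyt\"onen and Nazarov \cite{HN20} used $L^0$ conditions on maximal truncations, for doubling measures and $L^p$ testing functions. Testing measures with a small-set condition come from Martikainen, Mourgoglou, and E. Vuorinen \cite{MMV21}. Their method, like that of \cite{MMT18}, requires antisymmetry for singular integrals. This restriction was removed in \cite{MMP26}; see also the big pieces theorem of M. Fern\`andez-Vilaseca \cite{Fe26}. The idea of exempting balls on which $\mu$ concentrates is taken from Mourgoglou and X. Tolsa \cite{MT20} and from \cite{MMP26}.

\subsection{An application to the heat equation}
We use the classes $\mathcal A^\pm_\infty(\sigma;\kappa,\kappa')$ of \cite[Definition 1.9]{MMP26}. They require that subsets of a testing ball of relative $\sigma$-measure at most $\kappa$ have relative caloric, or adjoint caloric, measure at most $\kappa'$, for a suitable pole.

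\begin{corollary}\label{cor:caloric}
Theorem 1.10 of \cite{MMP26}, which assumes $\kappa'\le1/200$, holds for all $\kappa,\kappa'\in(0,1)$. That is, under its other hypotheses, the conditions $\omega\in\mathcal A^+_\infty(\sigma;\kappa,\kappa')$ and $\omega_*\in\mathcal A^-_\infty(\sigma;\kappa,\kappa')$ imply that the spatial gradient of the heat single layer potential is bounded on $L^2(\sigma)$.
\end{corollary}

This is the range obtained for harmonic measure in \cite{MT20}.

\subsection{Main ideas and outline of the paper}
We build a corona decomposition from the operator, and not from the testing measures. Starting at a ball $R$, we stop when the truncations of $T\mu$ or $T^*\mu$ have changed by a large amount $M$. By the $T1$ theorem, the part of $T$ between these two scales has norm $\lesssim M$. So if a testing measure $\nu$ is close to a non-zero multiple of $\mu$ between these scales, a change in $T\mu$ forces a change in $T\nu$. This cannot happen near the good set. Hence each change in $T\mu$ costs a definite oscillation of the martingale $\nu(Q)/\mu(Q)$, and this gives a packing condition. The two testing systems never interact.

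The argument is in the spirit of the perturbation and stopping time methods of G. David \cite{Da84} and T. Murai \cite{Mu88}, and it uses the suppressed kernels of \cite{NTrV99}. It does not use the main theorem of \cite{MMP26}.

Section \ref{sec:prelim} contains the two results from the literature on which the proof rests. Theorem \ref{thm:main} is proved in Sections \ref{sec:supp}--\ref{sec:key}, its optimality in Sections \ref{sec:sharp} and \ref{sec:counter}, and Corollary \ref{cor:caloric} in Section \ref{sec:caloric}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{General notation}
Until the end of Section \ref{sec:key}, implicit constants depend only on the parameters listed in Theorem \ref{thm:main}, and never on $c$, $\fC$, or $M$. We assume $\diam\supp\mu>0$, the other case being trivial. We write $\dd_B(x)\coloneqq(r(B)-d(x,z_B))_+$, and we abbreviate $d(x,y)$ to $d$ inside kernels.

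For all $x\in X$ and $t>0$, some ball $B(x,r)$ with $t\le r<2t$ has small boundary. This follows from the weak $(1,1)$ inequality on $\R$, applied to the image of $\mu|_{B(x,5t)}$ under $d(x,\cdot)$, see \cite[Lemma 2.2]{MMP26}. With $\tau\coloneqq1/(640\beta)$, every regular ball $R$ satisfies
\begin{equation}\label{eq:bdry}
\mu(R\setminus(1-\tau)R)\le\frac{\mu(R)}{16},\qquad\int_R\log\frac{r(R)}{\dd_R}\,d\mu\lesssim\mu(R).
\end{equation}

\subsection{Maximal functions and smooth truncations}
We set
\[
\cM\sigma(x)\coloneqq\sup_{r>0}\frac{|\sigma|(B(x,r))}{\mu(B(x,5r))},
\]
with $0/0=0$. The $5r$-covering lemma gives $\mu(\{\cM\sigma>u\})\le\|\sigma\|/u$. Since $\cM\mu\le1$, the operator $\cM$ is also bounded on $L^2(\mu)$.

Let $\varphi(u)\coloneqq\min\{1,(u-1)_+\}$. Let $T^t$ be the operator with kernel $K(x,y)\varphi(d/t)$, where $\varphi(d/0)\coloneqq1$. These are Calder\'on-Zygmund kernels, uniformly in $t$, and $T^t=\int_1^2T_{ut}\,du$ for $t>0$. Splitting into dyadic annuli gives the standard estimates
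\begin{gather}
|T^t\sigma|\le T_\sharp\sigma,\qquad|T^t\sigma-T_t\sigma|\lesssim\cM\sigma,\label{eq:smooth}\\
|T^t\sigma(x)-T^{t'}\sigma(x')|\lesssim\cM\sigma(x)\qquad\text{if }d(x,x')\le8t,\ t\le t'\le2t,\label{eq:slow}\\
|T^s\mu(x)-T^t\mu(x)|\lesssim1+\Delta(x;s,t)\lesssim1+\log(t/s)\qquad\text{if }0<s\le t.\label{eq:cost}
\end{gather}

\subsection{The $T1$ theorem}
A kernel is \emph{truncated} if, for some $h>0$ and $L<\infty$, it vanishes unless $2h<d<L$. It then defines an integral operator $T$, which is bounded on $L^2(\mu)$ by Schur's test, and $T^t=T$ for $0\le t\le h$. No constant below depends on $h$ or $L$.

\begin{theorem}\label{thm:known}
Let $K$ be a truncated Calder\'on-Zygmund kernel, and let $N\coloneqq1+\|T\|_{L^2(\mu)\to L^2(\mu)}$.
\begin{enumerate}
\item[(a)] \cite[Corollary 1.7]{HLYY12} We have $\|T_\sharp f\|_{L^4(\mu)}\lesssim N\|f\|_{L^4(\mu)}$, and $\mu(\{T_\sharp\sigma>u\})\lesssim N\|\sigma\|/u$ for all complex measures $\sigma$ and $u>0$.
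\item[(b)] \cite[Theorem 2.10]{HM12} Let $M\ge1$. Suppose that for every ball $B$ there are $c_B,c_B^*\in\mathbb C$ such that
\[
\int_B|T\mu-c_B|^2+|T^*\mu-c_B^*|^2\,d\mu\le M^2\mu(3B),\qquad\Bigl|\int_BT\chi_B\,d\mu\Bigr|\le M\mu(3B).
\]
Then $N\lesssim M$.
\end{enumerate}
\end{theorem}

The linear dependence on $N$ in (a) comes from applying the cited result to $T/N$. That result assumes that $\mu$ has no atoms. To remove this assumption, apply it on $X\times[0,h]$, with the maximum metric, the product of $\mu$ with normalized length, and the same $\lambda$ and $K$.

\begin{lemma}\label{lem:T1}
Let $K$ be truncated and $M\ge1$. Suppose that
\[
\int_B|T\mu-T^{r(B)}\mu|\,d\mu\le M\mu(2B)\qquad\text{for every ball }B,
\]
and that the same holds for $T^*$. Then $\|T\|_{L^2(\mu)\to L^2(\mu)}\lesssim M$.
\end{lemma}

\begin{proof}
We add a variable, so that every ball has a thin boundary. Give $X\times\R$ the metric $d(x,y)+|s-t|$, the measure $\mu'\coloneqq\mu\times ds$, and the dominating function $2r\lambda(x,r)$. Let $S$ have the kernel
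\[
K(x,y)\,\frac1d\Bigl(1-\frac{|s-t|}d\Bigr)_+ .
\]
It vanishes unless $|s-t|<d$, so it is a truncated Calder\'on-Zygmund kernel. Its integral in $t$, or in $s$, is $K(x,y)$. Testing on $f\otimes\chi_I$, with $I$ a long interval, shows that $\|T\|\le N\coloneqq1+\|S\|<\infty$.

Let $B'$ be a ball of radius $r$ centered at $(z,s_0)$, and let $B\coloneqq B(z,r)$. Then $2r\mu(2B)\le\mu'(3B')$. For $(x,s)\in B'$,
\[
S\chi_{3B'}(x,s)=T\mu(x)-T^r\mu(x)+O(1),\qquad|S\chi_{3B'\setminus B'}(x,s)|\lesssim1+\log\frac r{\dd_{B'}(x,s)}.
\]
The integral in $s$ of the last expression is $\lesssim r$. Hence
\[
\int_{B'}|S\chi_{3B'}|+|S\chi_{B'}|\,d\mu'\lesssim M\mu'(3B').
\]
By H\"older's inequality and Theorem \ref{thm:known}(a),
\[
\int_{B'}|S\chi_{3B'}|^2\,d\mu'\lesssim M^{2/3}N^{4/3}\mu'(3B').
\]
The function $S\mu'-S\chi_{3B'}$ has oscillation $O(1)$ on $B'$, and the same estimates hold for $S^*$. Theorem \ref{thm:known}(b) gives $N\lesssim M+M^{1/3}N^{2/3}$, so $N\lesssim M$.
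\end{proof}

\section{The suppressed operator}\label{sec:supp}

In Sections \ref{sec:supp}--\ref{sec:key}, $K$ is truncated, until we remove this assumption in the proof of Theorem \ref{thm:main}.

Fix $M\ge1$ and $r>0$. For $x\in X$, let $s(x)$ be the least $s\in[0,r]$ such that
\[
|T^t\mu(x)-T^r\mu(x)|\le M\quad\text{and}\quad|(T^*)^t\mu(x)-(T^*)^r\mu(x)|\le M\qquad\text{for all }t\in[s,r].
\]
It exists by continuity in $t$. We define
\[
\Phi(x)\coloneqq\inf_{y\in X}\bigl(s(y)+\tfrac14d(x,y)\bigr),\qquad\cO\sigma(x)\coloneqq\sup_{\Phi(x)\le t\le r}|T^t\sigma(x)-T^r\sigma(x)|,
\]
and we define $\cO^*$ in the same way from $T^*$. The function $\Phi$ is $\frac14$-Lipschitz, and $\Phi\le s\le r$.

\begin{lemma}\label{lem:layer}
The following properties hold.
\begin{enumerate}
\item If $\Phi(x)>0$, then $\cO\mu(x)\ge M$ or $\cO^*\mu(x)\ge M$.
\item We have $\cO\mu+\cO^*\mu\lesssim M$ everywhere.
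\item For all complex measures $\sigma$ and $u>0$, we have $\mu(\{\cO\sigma\ge u\})\lesssim M\|\sigma\|/u$.
\item If $\sigma$ is concentrated on a ball $Q$ with $r(Q)\le\Phi(z_Q)$, and $\sigma(Q)=0$, then $\int\cO\sigma\,d\mu\lesssim\|\sigma\|$.
\end{enumerate}
Properties (3) and (4) also hold for $\cO^*$.
\end{lemma}

\begin{proof}
(1) Since $s(x)\ge\Phi(x)>0$, one of the two inequalities defining $s(x)$ is an equality at $t=s(x)$.

(2) Let $t\in[\Phi(x),r]$ be positive. Choose $y$ with $s(y)+\frac14d(x,y)<2t$, and let $t'\coloneqq\min\{2t,r\}\ge s(y)$. By \eqref{eq:slow},
\[
|T^t\mu(x)-T^r\mu(x)|\le|T^{t'}\mu(y)-T^r\mu(y)|+C\le M+C.
\]
The same argument applies to $T^*$.

(3) Let $\widetilde T$ have the kernel $K(x,y)[\varphi(d/\Phi(x))-\varphi(d/r)]$. The gradient of $(d,\phi)\mapsto\varphi(d/\phi)$ is $O(1/d)$, so this is a truncated Calder\'on-Zygmund kernel. For $t\ge0$, the functions $\chi_{\{d>\varepsilon\}}\varphi(d/t)$ and $\varphi(d/\max\{\varepsilon,t\})$ differ only when $d\approx\max\{\varepsilon,t\}$. Moreover, since $\Phi$ is $\frac14$-Lipschitz,
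\begin{equation}\label{eq:swap}
\varphi(d/\Phi(y))=\varphi(d/\Phi(x))\qquad\text{unless }\Phi(x)/2<d<4\Phi(x).
\end{equation}
Therefore
\[
|\widetilde T_\sharp\sigma-\cO\sigma|+|\widetilde T^*_\sharp\sigma-\cO^*\sigma|\lesssim\cM\sigma.
\]
By (2), $\widetilde T_\sharp\mu+\widetilde T_\sharp^*\mu\lesssim M$. Hence $\|\widetilde T\|\lesssim M$ by Lemma \ref{lem:T1}, and (3) follows from Theorem \ref{thm:known}(a).

(4) On $2Q$ we have $\Phi\ge r(Q)/2$, so $\cO\sigma\lesssim\|\sigma\|/\lambda(z_Q,r(Q))$ there. For $x\notin2Q$, cancellation and kernel regularity give
\[
\cO\sigma(x)\lesssim\frac{r(Q)^\gamma\,\|\sigma\|}{d(x,z_Q)^\gamma\,\lambda(z_Q,d(x,z_Q))}.
\]
Integrating these two bounds proves (4).
\end{proof}

\section{The corona construction and the first reduction}\label{sec:corona}

\subsection{A covering lemma}
The next lemma allows us to use the testing balls themselves in place of a dyadic lattice.

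\begin{lemma}\label{lem:cover}
Let $\beta\ge\beta_0$, and let $\sB$ be $A$-dense. Let $B$ be a ball, let $h>0$, and let $\Psi$ be $1$-Lipschitz with $0\le\Psi\le\min\{\dd_B,\diam\supp\mu\}$. There is a finite disjoint family $\cQ\subset\sB$ of balls with $h\le r(Q)\le\Psi(z_Q)/2$ such that
\[
I\coloneqq\int_B\Delta(x;\rho(x),\Psi(x))\,d\mu(x)\lesssim\mu(B),
\]
where $\rho\coloneqq r(Q)$ on each $Q\in\cQ$, and $\rho\coloneqq h$ elsewhere.
\end{lemma}

Note that $Q\subset B$ and $\Psi\ge r(Q)$ on $Q$, for every $Q\in\cQ$.

\begin{proof}
In this proof, $t$ is always an integer power of $2$. We go through the numbers $t\in[h,r(B)]$ in decreasing order. At stage $t$, we add to $\cQ$ a maximal collection of balls $Q\in\sB$ with $t\le r(Q)<2t$ and $r(Q)\le\Psi(z_Q)/2$, subject to keeping $\cQ$ disjoint. The family is finite by geometric doubling, and $I<\infty$ because $\rho\ge h$.

Call $(x,t)$ a \emph{boundary pair} if $|d(x,z_Q)-r(Q)|<4t$ for some $Q\in\cQ$ with $r(Q)\ge t$. Let $m(x)$ be the number of such $t$. Since the balls are regular,
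\begin{equation}\label{eq:pairs}
\int m\,d\mu\le\sum_{Q\in\cQ}\sum_{t\le r(Q)}\frac{160\,t}{r(Q)}\,\beta\mu(Q)\lesssim\mu(B).
\end{equation}
Let
\[
\Omega\coloneqq\{(x,t):\rho(x)<t\le\Psi(x)\},\qquad\Omega'\coloneqq\{(x,t):\rho(x)<t\le\Psi(x)/8\}.
\]
Let $\Omega''$ be the set of $(y,t)\in\Omega$ such that $\Delta(y;s,t)\le A+1$ for some $s\le t$, where either $s=\rho(y)$ or $(y,s)$ is a boundary pair. For fixed $y$ and $s$, these $t$ are consecutive. Since $\Theta\le1$, we get
\begin{equation}\label{eq:end}
\sum_t\chi_{\Omega''}(y,t)\,\Theta(y,4t)\le(A+4)\bigl(\chi_B(y)+m(y)\bigr).
\end{equation}
For the same reason, if $a$ is a power of $2$ and $\Omega_*$ is $\Omega$ or $\Omega'$, then
\begin{equation}\label{eq:shift}
\Bigl|\sum_t\int\chi_{\Omega_*}(x,t)\,\Theta(x,at)\,d\mu(x)-I\Bigr|\le(3+|\log_2a|)\,\mu(B).
\end{equation}

Fix powers of two $a_1\in(\delta/2,\delta]$, $a_2\in[2\Lambda,4\Lambda)$, and $a_3\in[2\eta,4\eta)$. We use the averages
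\[
\mathcal A_tf(x)\coloneqq\frac1{\mu(B(x,t))}\int_{B(x,2t)}f\,d\mu.
\]
Covering $B(y,2t)$ by $D^2$ balls of radius $t/2$ gives $\int_{B(y,2t)}\mu(B(x,t))^{-1}d\mu(x)\le D^2$. So $\mathcal A_t$ has norm at most $D^2$ on $L^1(\mu)$.

Suppose that $x\in\supp\mu$ and that $(x,t)\in\Omega'$ is not a boundary pair. Choose $P=B(x,r)$ with small boundary and $t\le r<2t$. If $Q\in\cQ$ and $r(Q)\ge t$, then $x\notin Q$, so $d(x,z_Q)\ge r(Q)+4t$ and $P\cap Q=\varnothing$. Hence $\rho<t$ and $\Psi\ge6t$ on $P$. In particular, $(y,t)\in\Omega$ for every $y\in P$. We distinguish three cases, in which $C_0$ depends only on $C_\lambda,\delta,\Lambda$.

\emph{Case 1: $P$ is not regular.} Then $\mu(\delta P)<\mu(\Lambda P)/\beta$, so
\[
\Theta(x,a_1t)\le C_0\beta^{-1}\Theta(x,a_2t).
\]

\emph{Case 2: $P$ is regular but not diffuse.} Since $\eta r\le a_3t\le4\eta r$, we have
\[
\Theta(x,a_1t)\le C_0\beta^{-1}\mathcal A_t\bigl[\chi_\Omega(\cdot,t)\,\Theta(\cdot,a_3t)\bigr](x).
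\]

\emph{Case 3: $P$ is diffuse.} We claim that $(y,t)\in\Omega''$ for every $y\in E_P$. If $\Delta(y;2\rho(y),r)\le A$, we take $s=\rho(y)$. Otherwise, $y$ lies in some $Q\in\sB$ with $2\rho(y)<r(Q)\le r$ and $\Delta(y;r(Q),r)\le A$. Let $s$ be the power of $2$ with $s\le r(Q)<2s$. Then $h\le\rho(y)<s\le t$ and $\Psi(z_Q)\ge4t\ge2r(Q)$. By maximality at stage $s$, the ball $Q$ meets some $Q'\in\cQ$ with $r(Q')\ge s$. Since $\rho(y)<s$, we have $y\notin Q'$. So $(y,s)$ is a boundary pair, which proves the claim. As $\mu(E_P)\ge\mu(P)/A$, it follows that
\[
\Theta(x,a_1t)\le C_0A\,\mathcal A_t\bigl[\chi_{\Omega''}(\cdot,t)\,\Theta(\cdot,4t)\bigr](x).
\]

We sum over $t$ and integrate in $x$, using $\Theta\le1$ on boundary pairs. By \eqref{eq:pairs}--\eqref{eq:shift},
\[
I\le C_0(1+D^2)\beta^{-1}I+C\mu(B).
\]
The lemma follows with $\beta_0\coloneqq2C_0(1+D^2)$.
\end{proof}

\subsection{The corona decomposition}
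Fix $M\ge1$, and let $h$ be as in the definition of a truncated kernel. For $R\in\sB$, let $\Phi_R$, $\cO_R$, and $\cO_R^*$ be the objects of Section \ref{sec:supp} with $r=r(R)$. We apply Lemma \ref{lem:cover} to $R$ and $\Psi_R\coloneqq\min\{\Phi_R,\dd_R\}$. We obtain a family $\Ch(R)$ of \emph{children} and a function $\rho_R$. Note that
\begin{equation}\label{eq:child}
\Phi_R\ge r(Q)\quad\text{on }Q,\qquad\text{for }Q\in\Ch(R).
\end{equation}
Let $\Tree(R)$ consist of $R$ and all its descendants. It is finite, because radii are at least halved in each generation and never fall below $h$.

\begin{lemma}\label{lem:reduction}
For every ball $B$, there is a finite disjoint family $\Top\subset\sB$ of balls contained in $2B$ such that
\[
\int_B|T\mu-T^{r(B)}\mu|\,d\mu\lesssim\mu(2B)+M\sum_{R_0\in\Top}\ \sum_{R\in\Tree(R_0)}\mu(R),
\]
and the same holds for $T^*$.
\end{lemma}

\begin{proof}
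Let $R\in\sB$ and $x\in R$. We pass from the scale $r(R)$ to $\Phi_R(x)$, then to $\Psi_R(x)$, and then to $\rho_R(x)$. The last step changes nothing if $\Psi_R(x)<\rho_R(x)$, since in that case $\rho_R(x)=h$. By Lemma \ref{lem:layer}(2) and \eqref{eq:cost},
\[
|T^{\rho_R(x)}\mu(x)-T^{r(R)}\mu(x)|\lesssim M+\log\frac{r(R)}{\dd_R(x)}+\Delta(x;\rho_R(x),\Psi_R(x)).
\]
The integral of this over $R$ is $\lesssim M\mu(R)$, by \eqref{eq:bdry} and Lemma \ref{lem:cover}. Since $T^h=T$, a telescoping sum gives
\[
\int_{R_0}|T\mu-T^{r(R_0)}\mu|\,d\mu\lesssim M\sum_{R\in\Tree(R_0)}\mu(R),\qquad R_0\in\sB.
\]

Now let $r\coloneqq\min\{r(B),\diam\supp\mu\}$, so that $T^{r(B)}\mu=T^r\mu$ on $\supp\mu$. Let $\Top$ and $\rho$ be given by Lemma \ref{lem:cover} for $2B$ and $\Psi\coloneqq\min\{r,\dd_{2B}\}$. Since $\Psi=r$ on $B$, \eqref{eq:cost} gives $\int_B|T^{\rho(x)}\mu(x)-T^r\mu(x)|\,d\mu(x)\lesssim\mu(2B)$. Adding the two estimates proves the lemma.
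\end{proof}

\section{The Key Lemma and the proof of the main theorem}\label{sec:key}

We say that $R\in\sB$ is \emph{active for $T$} if $\mu(\{x\in R:\cO_R\mu(x)\ge M\})\ge\mu(R)/4$. Balls active for $T^*$ are defined in the same way with $\cO_R^*$.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $M\coloneqq C_*\fC/c^2$, with $C_*$ a sufficiently large constant. If $T$ has a $(c,\fC)$-testing measure on every ball of $\sB$, then
\[
\sum_{R\in\Tree(B)\text{ active for }T}\mu(R)\lesssim c^{-5}\mu(B),\qquad B\in\sB.
\]
The same statement holds for $T^*$.
\end{lemma}

\begin{proof}
Let $\nu$ be the testing measure on $B$. We set
\[
H\coloneqq2/c,\qquad G\coloneqq\{x\in B:T_\sharp\nu(x)\le\fC,\ \cM\nu(x)\le H\}.
\]

\emph{Step 1: the stopping balls.} Call $Q\in\Tree(B)$ \emph{bad} if $|\nu(Q)|\le c\mu(Q)$ or $Q\cap G=\varnothing$. Let $\Stop$ consist of the bad balls with no bad proper ancestor. Let $\mathcal L$ consist of the balls of $\Tree(B)$ which are not bad and have no bad ancestor.

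Let $F$ be the union of those $Q\in\Stop$ with $|\nu(Q)|\le c\mu(Q)$. Then $|\nu(F)|\le c\mu(B)$. Since $\mu(\{\cM\nu>H\})\le c\mu(B)/2$, \eqref{eq:test} gives $\mu(G\setminus F)\ge c\mu(B)/2$. The set $G\setminus F$ meets no ball of $\Stop$, so
\begin{equation}\label{eq:stop}
\sum_{Q\in\Stop}\mu(Q)\le(1-c/2)\,\mu(B).
\end{equation}

\emph{Step 2: an active ball forces oscillation.} For $R\in\Tree(B)$, let $Z_R$ be the part of $R$ not covered by its children. For $R\in\mathcal L$, let $Y_R$ be the union of $Z_R$ and the bad children of $R$. The sets $Y_R$, $R\in\mathcal L$, are pairwise disjoint.

Fix $R\in\mathcal L$, and let $b_R\coloneqq\nu(R)/\mu(R)$. Since $R$ is regular and meets $G$, we have $|\nu|(3R)\le H\mu(21R)\lesssim H\mu(R)$. In particular, $c<|b_R|\lesssim H$. We split $\sigma\coloneqq\nu-b_R\mu$ as $\sigma_0+\sigma_1+\sigma_2$, where
\[
\sigma_0\coloneqq\sigma|_{Z_R}+\sum_{Q\in\Ch(R)}\sigma(Q)\delta_{z_Q},\qquad
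\sigma_1\coloneqq\sum_{Q\in\Ch(R)}\bigl(\sigma|_Q-\sigma(Q)\delta_{z_Q}\bigr),\qquad
\sigma_2\coloneqq\sigma|_{X\setminus R}.
\]

Let $x\in(1-\tau)R\setminus Y_R$. The kernels in the definition of $\cO_R$ vanish for $d\ge2r(R)$, so
\[
\cO_R\sigma_2(x)\lesssim\frac{|\sigma|(3R)}{\lambda(x,\tau r(R))}\lesssim H.
\]
The child $Q$ containing $x$ also contains a point $x'\in G$, and $d(x,x')\le2\Phi_R(x)$ by \eqref{eq:child}. So \eqref{eq:smooth} and \eqref{eq:slow}, applied at $x'$, give $\cO_R\nu(x)\lesssim\fC+H$. If moreover $\cO_R\mu(x)\ge M$, then, for $C_*$ large,
\[
\cO_R\sigma_0(x)+\cO_R\sigma_1(x)\ge|b_R|\,\cO_R\mu(x)-C(\fC+H)\ge cM/2.
\]
By Lemma \ref{lem:layer}(3) and (4),
\[
\mu\bigl(\{\cO_R\sigma_0\ge\tfrac{cM}4\}\bigr)\le\frac{C\|\sigma_0\|}c,\qquad
\mu\bigl(\{\cO_R\sigma_1\ge\tfrac{cM}4\}\bigr)\le\frac{CH\mu(R)}{cM}\le\frac{\mu(R)}{16}.
\]
Together with \eqref{eq:bdry}, this shows that
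\begin{equation}\label{eq:active}
\mu(R)/8\le\mu(Y_R)+Cc^{-1}\|\sigma_0\|\qquad\text{if }R\in\mathcal L\text{ is active for }T.
\end{equation}

\emph{Step 3: the total oscillation is bounded.} Consider the measure $v\coloneqq(H\mu,\nu)$ on $B$, with values in the Euclidean space $\R\times\mathbb C$. We set
\[
e(R)\coloneqq|v|(Z_R)+\sum_{Q\in\Ch(R)}|v(Q)|-|v(R)|\ge0.
\]
The sum of these numbers telescopes, and
\begin{equation}\label{eq:energy}
\sum_{R\in\Tree(B)}e(R)\le|v|(B)\le2H\mu(B).
\end{equation}
Fix $R\in\mathcal L$, and let $u\coloneqq v(R)/|v(R)|$. The linear map $(m,z)\mapsto z-b_Rm/H$ has norm $\lesssim1$, vanishes at $u$, and sends $v(E)$ to $\sigma(E)$. Hence, for every Borel set $E\subset R$,
\[
|\sigma(E)|^2\lesssim|v(E)|^2-\langle v(E),u\rangle^2\le2|v(E)|\bigl(|v(E)|-\langle v(E),u\rangle\bigr).
\]
Let $E$ run over the children of $R$ and over a finite partition of $Z_R$. We apply the Cauchy-Schwarz inequality and take the supremum over partitions, which gives
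\[
\|\sigma_0\|^2\lesssim|v|(R)\,e(R)\lesssim H\mu(R)\,e(R).
\]
Thus \eqref{eq:active} implies $\mu(R)\lesssim\mu(Y_R)+c^{-2}He(R)$. By \eqref{eq:energy}, the active balls of $\mathcal L$ have total measure $\lesssim c^{-4}\mu(B)$.

Finally, we repeat the argument in each $Q\in\Stop$, with its own testing measure, and so on. By \eqref{eq:stop}, the resulting geometric series contributes a factor $2/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $K$ is truncated, and let $M$ be as in the Key Lemma. By \eqref{eq:child} and Lemma \ref{lem:layer}(1), the children of a ball $R$ which is active for neither $T$ nor $T^*$ have total measure at most $\mu(R)/2$. Hence the finite sum $\Sigma\coloneqq\sum_{R\in\Tree(R_0)}\mu(R)$ satisfies
\[
\Sigma\le\mu(R_0)+Cc^{-5}\mu(R_0)+\Sigma/2.
\]
Lemmas \ref{lem:reduction} and \ref{lem:T1} now give $\|T\|_{L^2(\mu)\to L^2(\mu)}\lesssim Mc^{-5}\lesssim c^{-7}\fC$.

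For a general kernel and $0<\varepsilon<L$, the kernel of $T^\varepsilon-T^L$ is truncated. Its maximal truncation is at most $2T_\sharp$, because $T^t$ is an average of sharp truncations. So this operator and its adjoint have $(c,2\fC)$-testing measures, and $\|T^\varepsilon-T^L\|\lesssim c^{-7}\fC$. We let $L\to\infty$, use Fatou's lemma on functions with bounded support, and pass from $T^\varepsilon$ to $T_\varepsilon$ by \eqref{eq:smooth}.

Conversely, $\|T^\varepsilon-T^L\|\le2\|T_\mu\|$. We apply Theorem \ref{thm:known}(a) with $L\ge2r(B)$ and let $\varepsilon\to0$. This gives $T_\sharp(\mu|_B)\le C(1+\|T_\mu\|)$ on half of $B$, which implies \eqref{eq:test} with $c=1/4$. The same holds for $T^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thresholds}]
Let $c\coloneqq\min\{\varepsilon_0-\zeta,(1-\kappa)/(2\fC_1)\}$. If $F\subset B$ and $\mu(\{x\in B\setminus F:T_\sharp\nu_B(x)\le\fC_2\})<c\mu(B)$, then $\mu(B\setminus F)\le\varepsilon_0\mu(B)$. Hence $|\nu_B(F)|\ge(1-\kappa)\mu(B)>c\,\fC_1\mu(B)$. So $\nu_B/\fC_1$ is a $(c,1+\fC_2)$-testing measure, and the same argument applies to $\nu_B^*$.
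\end{proof}

To recover \cite[Theorem 1.3]{MMP26}, let $\sB$ be the family of diffuse balls, and let $\zeta$ be the parameter of that theorem. Its concentration alternative, taken at $\eta/2$, provides $V\subset B$ with $\diam V\le\eta r(B)/2$ and $\mu(V)\ge\zeta\mu(B)/2$. Then
\begin{equation}\label{eq:conc}
\int_B\Theta(y,\eta r(B))\,d\mu(y)\ge(\zeta/2)^2\eta^{-n}\,\Theta(z_B,r(B))\,\mu(B),
\end{equation}
so $B$ is not diffuse if $\eta$ is small. On diffuse balls the other alternative therefore holds. Its exceptional set, together with the boundary annulus, has measure at most $\varepsilon_0\mu(B)/2$, so Corollary \ref{cor:thresholds} applies with $\kappa=1/200$.

\section{Optimality of the testing condition and of the family of balls}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:pattern}]
(1) By Lyapunov's convexity theorem, the set $\{\int_Fb:F\supset G\}$ equals the compact set $\{\int bf:\chi_G\le f\le1\}$. So it lies at some distance $2a>0$ from the origin. Since $b\in L^1$, there is $\epsilon\in(0,1)$ such that $|\int bf|>a$ whenever $0\le f\le1$ and $\int_G(1-f)\le2\epsilon$.

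Let $\pi$ correspond to $B$ and $\epsilon$, and let $\nu\coloneqq(b\circ\pi)\mu|_B$. Given $F\subset B$, let $f$ be the density of the image of $\mu|_F/\mu(B)$ under $\pi$. Then
\[
\nu(F)=\mu(B)\int bf,\qquad\mu(\pi^{-1}(G)\setminus F)=\mu(B)\int_G(1-f).
\]
Thus, if $|\nu(F)|\le a\mu(B)$, we have $T_\sharp\nu\le C_\epsilon$ on a subset of $B\setminus F$ of measure at least $\epsilon\mu(B)$. So $\nu/\|b\|_1$ is a testing measure with constants independent of $B$, and Theorem \ref{thm:main} applies.

(2) Let $F\supset G$ satisfy $\int_Fb=0$. We may assume $|F|>0$. Given an interval $B$, let $I$ be its initial subinterval of length $|F||B|$. Let $\pi$ map $B\setminus I$ onto $(0,1)\setminus F$, and each of $k$ equal subintervals of $I$ onto $F$, preserving normalized measures. The primitive of $\chi_I\,b\circ\pi$ tends to zero uniformly as $k\to\infty$, and the truncated kernels have total variation at most $4$ in $y$. So $T_\sharp(\chi_I\,b\circ\pi)\le1$ for large $k$. At the points of $I$ whose distance to $B\setminus I$ is at least $\epsilon|B|$, we also have $T_\sharp(\chi_{B\setminus I}\,b\circ\pi)\le\|b\|_1/\epsilon$. Since $\pi^{-1}(G)\subset I$, the operator passes the test. It is unbounded because $(1+|x|)^{-1}$ is positive and not integrable.
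\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
In this proof, constants do not depend on $A$, and we may assume that $A$ is large. Let $R$ be a diffuse ball with $\mu(E_R)<\mu(R)/A$, and let $r\coloneqq r(R)$.

We first pass to a ball of small relative measure. The function
\[
\psi(x)\coloneqq\sup\{s:\mu(B(x,s))\le\mu(R)/(2\beta)\}
\]
is $1$-Lipschitz, and $\fC_0\psi^n\gtrsim\mu(R)$. Hence $\Delta(x;\psi(x),r)\lesssim\mu(2R)/(\fC_0\psi(x)^n)\lesssim1$ on $R$. We apply Lemma \ref{lem:cover} to $R$ and $\Psi\coloneqq\min\{\psi,\dd_R\}$, with the $1$-dense family of all regular balls. By \eqref{eq:bdry}, the resulting $\cQ$ and $\rho$ satisfy $\int_R\Delta(x;\rho(x),r)\,d\mu(x)\lesssim\mu(R)$. Since $\Delta(x;0,r)>A$ on $R\setminus E_R$, for small $h$ the set
\[
S\coloneqq\{x\in R\setminus E_R:\Delta(x;h,r)>A,\ \Delta(x;\rho(x),r)\le A/2\}
\]
has measure at least $\mu(R)/2$. It is covered by $\cQ$, so some $P\in\cQ$ satisfies $\mu(S\cap P)\ge\mu(P)/2$. By the choice of $\psi$, we have $\mu(P)\le\mu(R)/(2\beta)$.

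Now let $\Phi\coloneqq\frac14\sup\{\dd_Q:Q\in\sB,\ r(Q)\le r\}$, with $\sup\varnothing=0$, and let $\Phi'\coloneqq\max\{\Phi,\frac14\dd_P\}$. We define
\[
K(x,y)\coloneqq\frac{\varphi(d/\Phi(x))-\varphi(d/\Phi'(x))}{\fC_0\,d^n}\ge0.
\]
As in Lemma \ref{lem:layer}, this is a Calder\'on-Zygmund kernel. It vanishes outside $P\times P$. For $x\in S\cap P$, we have $\Delta(x;\Phi(x),r)>A$ because $x\notin E_R$, and hence $\Delta(x;\Phi(x),r(P))>A/2$. Summing a geometric series gives
\[
\Delta(x;\Phi(x),r(P))\lesssim1+\int_{\Phi(x)\le d<r(P)}\frac{d\mu(y)}{\fC_0\,d^n}\lesssim1+\int K(x,y)\,d\mu(y),\qquad x\in(1-\tau)P.
\]
Since $\mu(S\cap(1-\tau)P)\ge\mu(P)/4$, testing on $\chi_P$ yields $\|T_\mu\|\ge A/C-C$.

It remains to show that $T_\sharp\chi_Q+T_\sharp^*\chi_Q\lesssim1$ on half of each $Q\in\sB$. If $r(Q)\le r$, then $\Phi\ge\tau r(Q)/4$ on $(1-\tau)Q$, and the bound holds there by \eqref{eq:swap} and the size estimate. If $r(Q)>r$ and $Q$ meets $P$, then $R\subset3Q$, so $\mu(P)\le\mu(Q)/2$. Both functions vanish outside $P$, and this settles the remaining cases.
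\end{proof}

\section{Both maximal truncations are needed}\label{sec:counter}

We prove Theorem \ref{thm:counter}. Throughout this section, $1<p,q<\infty$ and $1/p+1/q>1$.

\subsection{A martingale model}
Let $r_1,r_2,\dots$ be independent random signs, and let $\E_j$ denote conditional expectation given $r_1,\dots,r_j$.

\begin{lemma}\label{lem:model}
There are $C>0$ and, for every $J\in\mathbb N$, a constant $C_J\ge1$ with the following property. For every $\epsilon>0$, there are complex variables $\xi_j=\xi_j(r_1,\dots,r_j)$, $1\le j\le m$, such that
\begin{equation}\label{eq:xi}
\|\xi_j\|_\infty\le\epsilon,\qquad\sum_j\|\xi_j\|_\infty^2\le C_J,\qquad\Bigl\|\sum_j\xi_j\Bigr\|_1\ge2^{J-1}-C.
\end{equation}
Moreover, given $0\le j_0\le m$ and conditionally on any values of $r_1,\dots,r_{j_0}$, there are martingales $(b_j)_{j\ge j_0}$ and $(g_j)_{j\ge j_0}$, starting at $1$, such that $\E_{j-1}(b_j\xi_j)=0$ for $j>j_0$ and
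\[
\|b_m\|_p+\|g_m\|_q+\Bigl\|\sum_{j>j_0}g_{j-1}\xi_j\Bigr\|_q\le C,\qquad\|b_m\|_\infty+\|g_m\|_{q+2}\le C_J.
\]
\end{lemma}

\begin{proof}
Since $1/p+1/q>1$, there are $a,\theta\in(0,1)$ with $ap<\theta$ and $(1-a)q<\theta^2$. We choose a large $\Gamma=2^k$ and then a large $L\ge4\Gamma$, both depending only on $p$ and $q$. Given $J$ and $\epsilon$, we take a large integer $\ell$, and define $\alpha,\alpha'\in(0,\frac12)$ by
\[
(1+\alpha^2)^{\ell/2}=\Gamma,\qquad(1+\alpha'^2)^{\ell/2}=L^a.
\]

\emph{The process.} A complex variable $x$ starts at $2^J$ and evolves for $J$ rounds. Round $s$ uses $k+2\ell$ signs, in three phases.
\begin{enumerate}
\item The first $k$ signs leave $x$ unchanged. The round is \emph{upward} if they all equal $1$, which has probability $1/\Gamma$.
\item Each of the next $\ell$ signs $r$ multiplies $x$ by $1+i\alpha r$ in an upward round, and by $1+\alpha r$ otherwise. In the latter case, $x$ is frozen for the rest of the phase once the accumulated factor leaves $[1/\Gamma,\Gamma]$.
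\item If now $|x|\le L2^{J-s}$, the last $\ell$ signs do nothing. Otherwise the round is a \emph{return}: each of these signs $r$ divides $x$ by $1+i\alpha'r$, and afterwards $x$ is \emph{reset} to $L^{a-1}x$.
\end{enumerate}
We let $\xi_j$ be the change in $x$ caused by $r_j$. Resets are not included in any $\xi_j$.

Let $\Pi$ be the total factor of phase 2, so that $1/(2\Gamma)\le|\Pi|\le2\Gamma$. In an upward round, $|\Pi|=\Gamma$. In the other rounds, $\Pi$ is positive with mean $1$, so $\Pi>\Gamma$ with probability at most $1/\Gamma$. The product without freezing has $\theta$-th moment at most $(1-\theta(1-\theta)\alpha^2/2)^\ell\le\Gamma^{-\theta(1-\theta)}$. Hence, for $\Gamma$ large,
\[
\E|\Pi|^\theta\le3\Gamma^{\theta-1}+\Gamma^{-\theta}+\Gamma^{-\theta(1-\theta)}\le2^{-\theta}.
\]

Call $2^{s-J}|x|$ the \emph{height} after round $s$. By induction, it is at most $L$, and at most $4\Gamma$ after a return. Its $\theta$-th power is a supermartingale until a return is triggered. So, from height $H$, a later return has probability at most $(H/L)^\theta$. After a return, this is at most $\pi\coloneqq(4\Gamma/L)^\theta$.

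With probability at least $1-L^{-\theta}\ge1/2$ there is no return at all, and then $|\sum\xi_j|\ge2^J-L$. Since $|x|\le4\Gamma L2^J$ and $\alpha,\alpha'=O(\ell^{-1/2})$, we obtain \eqref{eq:xi}.

\emph{The martingale $b$.} Let $b_j\coloneqq b_{j-1}(1+i\alpha'r_j)$ in phase 3 of a return, and $b_j\coloneqq b_{j-1}$ otherwise. In the first case, $b_j\xi_j=-i\alpha'r_jb_{j-1}x$, where $x$ is the value before the step. In the second, $b_j\xi_j$ is again a predictable multiple of $r_j$. So $\E_{j-1}(b_j\xi_j)=0$. Each return multiplies $|b|$ by at most $L^a$, so $\|b_m\|_\infty\le L^{aJ}$. For large $L$ we have $\pi L^{ap}\le1/2$, which gives $\|b_m\|_p\le C$.

\emph{The martingale $g$.} Let $u$ denote the running sum $\sum_{j>j_0}g_{j-1}\xi_j$, and set
\[
y\coloneqq u/x-g,\qquad V\coloneqq|g|+|y|.
\]
We keep $g=1$ until the end of the round in progress. All values of $x$ within a round are comparable, with constants depending on $\Gamma$ and $L$, so $V\le C$ at that moment. In later rounds we proceed as follows.
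\begin{enumerate}
\item At the end of phase 1, $g$ becomes $g-(\Gamma-1)y$ in an upward round, and $g+y$ otherwise. The mean of this is $g$, and we take conditional expectations at the intermediate steps. Accordingly, $y$ becomes $\Gamma y$ or $0$.
\item In phase 2, $g$ is constant. Then $yx=u-gx$ is constant as well. So, after this phase, $|y|$ has returned to its initial value in an upward round, and $y=0$ otherwise.
\item In phase 3 of a return, each sign $r$ adds $i\alpha'ry$ to $g$. It also changes $u/x$ into $(1+i\alpha'r)u/x-i\alpha'rg=u/x+i\alpha'ry$, so $y$ is constant. The reset then multiplies $V$ by at most $3L^{1-a}$. In the other rounds, $g$ is constant in phase 3.
\end{enumerate}
Each round multiplies $V$ by at most $C(1+|\alpha'\sum r|)$, where the sum is over the signs of its third phase. Since $\ell\alpha'^2\le4\log L$, Khintchine's inequality gives $\|g_m\|_{q+2}\le C_J$.

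Divide the later rounds into \emph{runs}, each ending at the next return or at round $J$. We condition on the start of a run, where $V=V_0$. Let $N$ count its rounds up to and including the first non-upward one, so that $\mathbb P(N>s)\le\Gamma^{-s}$. At the end of each second phase of the run, $V\le(1+\Gamma N)V_0$. Hence the final value $V_1$ of the run satisfies $\E V_1^q\le CV_0^q$. If the run follows a return, the inequalities of Khintchine and H\"older give
\[
\E\bigl[V_1^q\,\chi_{\{\text{the run ends in a return}\}}\bigr]\le C_\Gamma\,L^{(1-a)q}(\log L)^{q/2}\,\pi^\theta\,V_0^q\le\tfrac12V_0^q
\]
for large $L$, since $(1-a)q<\theta^2$. Summing a geometric series, we get $\|V\|_q\le C$ at the end of round $J$. At that moment $|x|\le L$, so $|u|=|g+y||x|\le LV$.
\end{proof}

\subsection{Transference to Lebesgue measure}
We place the signs at widely separated scales, as in Bourgain's transference argument \cite{Bo83}. We also insert waiting times, so that any one truncation interrupts the process only on a small set.

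\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix $J$ and a unit dyadic cube $U$. We cut cubes into halves by bisecting the first coordinate. Choose a smooth $\phi$ with $0\le\phi\le2$, compactly supported in the two open halves of $[0,1]^n$, with mean $1$ on each half and $\|\phi-1\|_{L^{q+2}([0,1]^n)}\le C_J^{-2}$. Let $\phi_Q$ be its copy on a cube $Q$. We apply Lemma \ref{lem:model} with $\epsilon\coloneqq(C_J\|\phi\|_{C^1})^{-1}$, and then fix a very large integer $w$.

We read the binary digits of the first coordinate of $x\in U$ as follows. Let $\tau_1\coloneqq1$. The digit in position $\tau_j$ gives the sign $r_j$, the next $w$ digits form an integer $v_j\in[0,2^w)$, and
\[
\tau_{j+1}\coloneqq\tau_j+w+1+v_jD_j,\qquad\text{where }D_{m-1}\coloneqq1,\quad D_{j-1}\coloneqq w+1+2^wD_j.
\]
The $r_j$ are independent signs, and $\tau_m-\tau_{j+1}<D_j$ by downward induction. Given $k$ and $\tau_j$, the event $\tau_{j+1}\le k<\tau_m$ therefore determines $v_j$. Thus
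\begin{equation}\label{eq:wait}
\mathbb P\bigl(\tau_{j+1}\le k<\tau_m\mid\text{the first $\tau_j$ digits}\bigr)\le2^{-w}.
\end{equation}

Let $Q_j=Q_j(x)$ be the dyadic cube of side $2^{1-\tau_j}$ containing $x$, and let $\cQ_j$ be the family of these cubes. The function $\xi_j$ is constant on each half of $Q_j$. We define
\[
K(x,y)\coloneqq\sum_{j=1}^m\sum_{Q\in\cQ_j}\frac{\phi_Q(x)\,\phi_Q(y)\,\xi_j(y)}{|Q|}.
\]
Each dyadic cube occurs at most once. By the choice of $\epsilon$, we have $|K|\lesssim|x-y|^{-n}$ and $|\nabla K|\lesssim|x-y|^{-n-1}$, uniformly in $J$.

Let $Q_0\subset U$ be a dyadic cube of side $2^{-k_0}$. The number $j_0\coloneqq\#\{j:\tau_j\le k_0\}$ and the signs $r_1,\dots,r_{j_0}$ are constant on $Q_0$. We set $b\coloneqq b_m\chi_{Q_0}$ and $g\coloneqq g_m\chi_{Q_0}$. These functions have mean $1$ on $Q_0$, and $\int|b|^p+|g|^q\lesssim|Q_0|$.

Let $2^{-k}\le\varepsilon<2^{1-k}$, and write $\langle\cdot\rangle_Q$ for averages. Then
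\begin{align*}
T_\varepsilon b&=\chi_{Q_0}\sum_{j>j_0,\ \tau_j\le k}\phi_{Q_j}\langle\phi_{Q_j}\xi_jb\rangle_{Q_j}+O(\epsilon\cM b),\\
T^*_\varepsilon g&=\chi_{Q_0}\sum_{j>j_0,\ \tau_j\le k}\phi_{Q_j}\xi_j\langle\phi_{Q_j}g\rangle_{Q_j}+O(\epsilon\cM g).
\end{align*}
The errors come from the cubes strictly containing $Q_0$, from the region $|x-y|\le\varepsilon$ in cubes of side larger than $\varepsilon$, and from the cubes of side at most $\varepsilon$ and diameter larger than $\varepsilon$. They are harmless, since $\epsilon\cM b\le1$ and $\|\cM g\|_q\lesssim\|g\|_q$.

Let $\phi_j$ be the average of $\phi_{Q_j}$ over the dyadic cubes of side $2^{-\tau_j-w}$. We may replace $\phi_{Q_j}$ by $\phi_j$ in both sums. The error tends to zero uniformly as $w\to\infty$, because $m$, $\|b\|_\infty$, and $\|g\|_\infty$ are bounded independently of $w$. On those cubes, $b$ and $g$ have averages $b_j$ and $g_j$. Since $\phi_j$ has mean $1$ on each half of $Q_j$,
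\[
\langle\phi_j\xi_jb\rangle_{Q_j}=\E_{j-1}(\xi_jb_j)=0,\qquad\langle\phi_jg\rangle_{Q_j}=g_{j-1}.
\]
Hence $T_\sharp b\lesssim1$ everywhere, and the main term of $T_\varepsilon^*g$ on $Q_0$ is
\[
\sum_{j>j_0,\ \tau_j\le k}g_{j-1}\xi_j+\sum_{j>j_0,\ \tau_j\le k}(\phi_j-1)\,g_{j-1}\xi_j.
\]
The second sum consists of martingale differences, for the filtration given by the cubes of side $2^{-\tau_j-w}$. By Burkholder's inequality, its normalized $L^{q+2}(Q_0)$ norm is $\lesssim C_J^{-2}C_JC_J^{1/2}\le1$. By \eqref{eq:wait} with $j=j_0+1$, the first sum has at most one term or is complete, outside a set of measure $2^{-w}|Q_0|$. On that set, it is bounded independently of $w$. For $w$ large, Lemma \ref{lem:model} therefore gives $\int|T_\varepsilon^*g|^q\lesssim|Q_0|$, uniformly in $\varepsilon$ and $J$. The same computation with $g=\chi_U$ and small $\varepsilon$ gives $\|T_\varepsilon^*\chi_U\|_{L^1(U)}\ge2^{J-1}-C$.

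Finally, we add these kernels over $J\in\mathbb N$, placing them on distinct unit cubes. The resulting operator is unbounded on $L^2$. On dyadic subcubes of the unused unit cubes we test with indicator functions, and on larger dyadic cubes with the sum of the testing functions of their unit subcubes. For a ball $B$, we take the testing functions of a dyadic cube $Q_0\subset B$ of comparable volume, multiplied by $|B|/|Q_0|$.
\end{proof}

\section{Application to caloric measure}\label{sec:caloric}

\begin{proof}[Proof of Corollary \ref{cor:caloric}]
We use the construction in \cite[Section 9.4]{MMP26}, with our $\beta_0$ as the doubling constant of the testing balls. That construction places no restriction on $\kappa'$. On each regular ball $B$, it gives non-negative measures of mass $\sigma(B)$, one for $T$ and one for $T^*$, with two properties. First, they assign mass at most $\kappa'\sigma(B)$ to sets of $\sigma$-measure at most $\varepsilon_0\sigma(B)$, for some $\varepsilon_0>0$ independent of $B$. Second, for all small $\zeta$ and $\eta$, either $\sigma$ concentrates on a set $V$ as before \eqref{eq:conc}, or the maximal truncations are bounded by a constant $\fC_2(\eta,\zeta)$ outside a set of measure $\zeta\sigma(B)$.

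We take $\zeta\coloneqq\varepsilon_0/2$, and then $\eta$ so small that \eqref{eq:conc}, with $n+1$ in place of $n$, excludes concentration on diffuse balls. Since $\kappa'<1$, Corollary \ref{cor:thresholds} applies to each component of the kernel.
\end{proof}

\end{document}
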